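\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\expect}[1]{\langle #1 \rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}
\title{Exact solutions of the Fokker-Planck equation for multimode Kerr circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which networks of Kerr oscillators can be solved exactly by the potential conditions of the generalised $P$-representation, and we solve them. First, for any number of modes with arbitrary hopping, quartic interaction and linear loss, we prove that the conditions hold for all coherent drives if and only if the nonlinear modes split into independent blocks, drawn from four infinite families and two exceptional cases. The Duffing oscillator and the global Kerr model are the blocks of rank one. The blocks of higher rank begin at three modes and give new exact steady states, for which we find the Wigner function and all moments. We also prove that a transmon coupled to a cavity has no potential solution at any non-zero drive. Second, we study a block of $p\times p$ modes. Its solution is a determinant of single-mode hypergeometric functions, and we show that the first-order transition of the Duffing oscillator splits into $p$ separate steps. Finally, we extend the solutions to two families of parametric drives.
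\end{abstract}
\maketitle

\section{Introduction}
Most exact steady states of driven, damped nonlinear oscillators come from one method. The master equation is written as a Fokker-Planck equation (FPE) in the generalised $P$-representation \cite{DG}, and the probability current is set to zero. This is consistent when the `potential conditions' hold. The method solves the Duffing oscillator under coherent driving \cite{DW}, and also with parametric driving and two-photon loss \cite{DMW,KK,Bartolo,EG}. The resulting formulas are valid at any drive power, including deep in the bistable regime.

Devices in circuit quantum electrodynamics contain several modes, and here much less is known. Elliott and Ginossar \cite{EG} obtained an analytic steady state for a transmon coupled to a cavity, but only after an adiabatic elimination which returns the problem to one mode. Cao \emph{et al.}\ \cite{Cao} checked that the potential conditions fail for two coupled Kerr cavities. The method can be phrased in terms of coherent quantum absorbers \cite{Stannigel,RC20} or hidden time-reversal symmetry \cite{RLC}, and in this form it has been applied to spins and fermions \cite{NC,LC}. For several bosonic modes, the closest exact results are those for the non-degenerate parametric oscillator \cite{KP} and the solution of Roberts and Clerk \cite{RC23}. The latter covers any number of pair-driven modes whose interaction depends only on the total photon number, and has recently been used to study limit cycles \cite{CC}. These models were found one at a time. To our knowledge it has remained open which other interactions are solvable.

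In this paper we answer that question for coherently driven networks. First, we reduce the potential conditions to two algebraic identities and find all their solutions for Hamiltonian interactions. We give the steady state of every network on the resulting list, with no elimination of modes. The moment formula of Refs.~\cite{DW,EG} is the one-mode case. We also show that no circuit of cavities and transmons joined by linear couplings has a potential solution at a fixed drive, unless the transmons are unexcited.

Second, we study one of the new systems, a square array of modes with an exchange interaction. We prove that it passes through a sequence of intermediate phases as it switches from dim to bright. We then add parametric driving, and obtain solutions which contain both the second model of Ref.~\cite{EG} and that of Ref.~\cite{RC23}.

The mathematical tools are established ones. The list is Cartan's classification, in its formulation by Jordan triples \cite{Loos,Roos}. On these triples our basic operators are the Bessel operators, which are known to commute \cite{FKbook,MS,BC}, and the special functions are those of Faraut and Kor\'anyi \cite{FK}. Jordan structures have likewise been found to characterise integrable coupled Schr\"odinger equations \cite{FordyKulish,Svinolupov} and Wishart distributions \cite{Casalis}. Our contribution is to show that they are necessary and sufficient for the potential conditions, and to derive the steady states that follow. All derivations are given in the appendices.

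\section{The Kerr network}
We consider $N$ modes with annihilation operators $a_j$ and total photon number $\hat n$. In a frame rotating at the drive frequency, the most general Hamiltonian with number-conserving quartic interactions is
\begin{equation}
H=h_{jk}a_j^\dag a_k+U_{jk,lm}a_j^\dag a_k^\dag a_la_m+i(\epsilon_ja_j^\dag-\epsilon_j^*a_j),
\end{equation}
where repeated mode indices are summed. The detunings and hoppings form a Hermitian matrix $h$ on $V=\mathbb{C}^N$. The interaction $U$ is a Hermitian operator on $V\otimes V$, symmetric in $jk$ and in $lm$. With one- and two-photon loss at zero temperature, the master equation is
\begin{multline}
\dot\rho=-i[H,\rho]+\gamma_{jk}\left(a_k\rho a_j^\dag-\tfrac12\{a_j^\dag a_k,\rho\}\right)\\
+\Gamma_{jk,lm}\left(a_la_m\rho a_j^\dag a_k^\dag-\tfrac12\{a_j^\dag a_k^\dag a_la_m,\rho\}\right).
\end{multline}
Here $\Gamma\geq0$ has the symmetries of $U$, and $\gamma$ is positive definite with smallest eigenvalue $\gamma_0$. We define
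\begin{equation}
\kappa=\gamma/2+ih,\qquad K=\Gamma/2+iU.
\end{equation}
The FPE for $P(\alpha,\beta)$ is $\partial_tP=-\partial_{\alpha_j}\mathcal{J}_j$ plus the conjugate terms in $\beta$, with current
\begin{equation}
\label{eq:current}
\mathcal{J}_j=(\epsilon_j-\kappa_{jk}\alpha_k)P-(2\beta_k-\partial_{\alpha_k})K_{jk,lm}\alpha_l\alpha_mP.
\end{equation}

\subsection{The potential conditions}
If the diffusion matrix is invertible, $\mathcal{J}_j=0$ prescribes the gradient of $\ln P$, and the potential conditions state that this is consistent. A linear cavity makes the diffusion matrix singular, so we work with the current itself. Equation (\ref{eq:current}) represents the operator
\begin{equation}
\label{eq:J}
J_j(\rho)=\epsilon_j\rho-\kappa_{jk}a_k\rho-K_{jk,lm}\{a_k^\dag,a_la_m\rho\},
\end{equation}
and the master equation is exactly $\dot\rho=[a_j^\dag,J_j]+\mathrm{h.c.}$ We say that the potential conditions hold at the drive $\epsilon$ if some density operator has $J_j=0$ for all $j$.

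Let $\kappa_1=\kappa\otimes1$ and $\kappa_2=1\otimes\kappa$. On $V^{\otimes3}$, let $K_{12}$ and $K_{13}$ denote $K$ acting on the indicated factors, and let $S$ be the projector onto symmetric tensors.

\emph{Result 1.} The potential conditions hold on a non-empty open set of drives if and only if
\begin{equation}
\label{eq:criterion}
(\kappa_1-\kappa_2)K=0,\qquad[K_{12},K_{13}]S=0.
\end{equation}
They then hold for every drive, and the zero-current state is the only steady state.

This is proved in Appendices \ref{app:current} and \ref{app:unique}. The criterion involves at most three photons, yet it decides solvability at all powers.

\subsection{The solvable networks}
When $\Gamma=0$, the second condition in Eq.~(\ref{eq:criterion}) is equivalent to
\begin{equation}
\label{eq:braid}
[U_{12},U_{13}+U_{23}]=0.
\end{equation}
Its irreducible solutions are listed in Table~\ref{tab}. Each row defines a block of modes with a normally ordered interaction $H_C=C_{jk,lm}a_j^\dag a_k^\dag a_la_m$, a rank $r$ and a constant $\sigma$.

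\begin{table*}
\caption{The solvable blocks. In the first three rows the annihilation operators are arranged in a matrix $A$. The independent entries are $a_{ij}$, except that the off-diagonal entries of a symmetric matrix are $a_{ij}/\sqrt2$. In the last two rows $C$ is the triple product of an exceptional Jordan triple, normalised as in Appendix \ref{app:class}. Colons denote normal ordering.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllll}
Block & Modes & $r$ & $\sigma$ & Interaction $H_C$\\ \hline
$p\times q$ matrix, $1\leq p\leq q$ & $pq$ & $p$ & $1$ & $:\!\Tr(A^\dag AA^\dag A)\!:$\\
Symmetric matrix, $p\geq2$ & $p(p+1)/2$ & $p$ & $1/2$ & $:\!\Tr(A^\dag AA^\dag A)\!:$\\
Antisymmetric matrix, $p\geq4$ & $p(p-1)/2$ & $\lfloor p/2\rfloor$ & $2$ & $\frac12:\!\Tr(A^\dag AA^\dag A)\!:$\\
Vector, $m\geq3$ & $m$ & $2$ & $(m-2)/2$ & $:\!\hat n^2\!:-\frac12(a^\dag\cdot a^\dag)(a\cdot a)$\\
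Exceptional & $16$ & $2$ & $3$ & \\
Exceptional & $27$ & $3$ & $4$ & \\
\end{tabular}
\end{ruledtabular}
\end{table*}

\emph{Result 2.} Let $\Gamma=0$. Equation (\ref{eq:criterion}) holds if and only if there is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_s$ with two properties.
\begin{enumerate}
\item[(i)] The interaction is $\sum_{i\geq1}u_iH_{C_i}$. Here $u_i$ is real and non-zero, and $H_{C_i}$ is an entry of Table~\ref{tab} in some orthonormal basis of $V_i$.
\item[(ii)] For each $i\geq1$, every vector in $V_i$ is an eigenvector of $\kappa$ with the same eigenvalue.
\end{enumerate}

The proof is in Appendix \ref{app:class}. The modes of a block therefore share one detuning and one decay rate. The linear modes $V_0$ may feed a block through a one-way coupling, but may not be acted on by it.

The rank-one blocks are the $1\times q$ matrices, with $H_C=\;:\!\hat n^2\!:$. These are the Duffing oscillator and the global Kerr interaction of Ref.~\cite{RC23}. The smallest block of higher rank is the symmetric $2\times2$ matrix, which is equivalent to the vector with $m=3$. Its interaction is
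\begin{multline}
\label{eq:three}
H_C=a_1^{\dag2}a_1^2+a_3^{\dag2}a_3^2+\tfrac12a_2^{\dag2}a_2^2+2a_2^\dag a_2(a_1^\dag a_1+a_3^\dag a_3)\\
+a_1^\dag a_3^\dag a_2^2+a_2^{\dag2}a_1a_3.
\end{multline}
These are ordinary self-Kerr, cross-Kerr and four-wave mixing terms, although their ratios must be tuned. No linear change of modes decouples them.

\subsection{The steady state and its moments}
The linear modes settle into a coherent state of amplitude $\alpha_0=\kappa_{00}^{-1}\epsilon_0$, where the subscripts refer to the decomposition of $V$. They shift the drive on block $i$ to $\epsilon_i-\kappa_{i0}\alpha_0$, and the steady state is a product over blocks. We therefore take a single block, with $U=uC$ and scalar $\kappa$, and set
\begin{equation}
d=\frac{\kappa}{iu},\qquad\eta=\frac{\epsilon}{iu}.
\end{equation}

Under the symmetry group of the block, the polynomials in $x\in\mathbb{C}^N$ split into irreducible spaces $\mathcal{P}_\lambda$ \cite{FK}. These are labelled by partitions $\lambda_1\geq\dots\geq\lambda_r\geq0$ and have degree $|\lambda|=\sum_i\lambda_i$. Let $k_\lambda(x,\eta)$ be the component of $e^{x\cdot\eta}$ in $\mathcal{P}_\lambda$, where $x\cdot\eta=x_j\eta_j$, and let
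\begin{equation}
(d)_\lambda=\prod_{i=1}^r\prod_{j=1}^{\lambda_i}\left[d+j-1-\sigma(i-1)\right].
\end{equation}
This never vanishes, because $d$ is not real.

\emph{Result 3.} For every drive, the steady state of a block has the Wigner function
\begin{equation}
\label{eq:W}
W(\alpha)=\left(\frac2\pi\right)^N\frac{|\psi(2\alpha^*)|^2}{Z}\,e^{-2|\alpha|^2},
\end{equation}
where
\begin{equation}
\label{eq:psi}
\psi(x)=\sum_\lambda\frac{k_\lambda(x,\eta)}{(d)_\lambda},\qquad
Z=\sum_\lambda\frac{2^{|\lambda|}k_\lambda(\eta^*,\eta)}{|(d)_\lambda|^2}.
\end{equation}
All symmetrically ordered moments are derivatives of $Z$,
\begin{equation}
\label{eq:moments}
\expect{a^{\dag\mu}a^\nu}_{\rm sym}=\frac{D^\mu D^{*\nu}Z}{2^{|\mu|+|\nu|}Z}.
\end{equation}
Here $\mu$ and $\nu$ are multi-indices, $D_j=d\,\partial_{\eta_j}+C^*_{jk,lm}\eta_k\partial_{\eta_l}\partial_{\eta_m}$, and $D_j^*$ is the conjugate operator acting on $\eta^*$.

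The derivation is in Appendix \ref{app:solve}. The form of Eq.~(\ref{eq:W}) is familiar from the rank-one solutions \cite{KK,RC20,RC23}. The photon statistics also have a simple description: choose $\lambda$ with probability proportional to its term in $Z$, then keep each of the $|\lambda|$ photons with probability $1/2$.

For one mode, $Z={}_0F_2(d,d^*;2|\eta|^2)$, and we recover the solution of Refs.~\cite{DW,EG}. For the vector blocks, including Eq.~(\ref{eq:three}), the sum can be written as
\begin{equation}
\label{eq:vector}
\psi=\sum_{j,k\geq0}\frac{\tau_1^j\,\tau_2^k}{j!\,k!\,(d)_{j+2k}\,(d-\sigma)_k}.
\end{equation}
Here $\tau_1=\eta\cdot x$ and $\tau_2=(\eta\cdot\eta)(x\cdot x)/4$ in the vector basis, and $(d)_k$ is the ordinary rising factorial. The factor $(d-\sigma)_k$ produces multiphoton resonances on the opposite side of the bare frequency from those of a Duffing oscillator.

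\subsection{The cavity-transmon system}
Result 2 concerns arbitrary drives, so it leaves room for solutions at special ones. For circuits of transmons and cavities we can exclude these as well.

\emph{Result 4.} Suppose that $K$ contains only on-site terms, and that each nonlinear mode $k$ has $\kappa_{jk}\neq0$ for some $j\neq k$. The potential conditions hold at a given drive if and only if the linear response $\kappa^{-1}\epsilon$ vanishes on every nonlinear mode. The steady state is then a coherent state.

This is proved in Appendix \ref{app:onsite}. For the system of Ref.~\cite{EG}, let $\kappa_c$ and $\kappa_t$ be the complex decay rates of the cavity and transmon, $g$ their coupling and $\epsilon$ the cavity drive. The linear response of the transmon is $g\epsilon/(\kappa_c\kappa_t+g^2)$. There is therefore no potential solution for any non-zero coupling, anharmonicity and drive, however fast the cavity is.

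The proof also shows what the elimination discards. With cavity mode $a$, transmon mode $b$ and interaction $ub^{\dag2}b^2$, a vanishing current requires a vector $\ket\psi$ satisfying
\begin{equation}
\begin{split}
(\kappa_ca+gb)\ket\psi&=\epsilon\ket\psi,\\
(\kappa_tb-ga+iub^\dag b^2)\ket\psi&=0.
\end{split}
\end{equation}
Substituting the first equation into the second gives an effective Duffing oscillator of the kind solved in Ref.~\cite{EG}. The step ignores the commutator $iugb^2$ of the two operators, which would also have to annihilate $\ket\psi$.

\section{The matrix oscillator}
For the $p\times q$ block the drive $\eta$ is itself a $p\times q$ matrix. Let $z_1,\dots,z_p$ be the eigenvalues of $2\eta\eta^\dag$. Equation (\ref{eq:psi}) then sums to
\begin{equation}
\label{eq:det}
Z=\frac{\det\left[z_i^{p-j}\,{}_0F_2(d-j+1,d^*-j+1;z_i)\right]_{i,j=1}^p}{\prod_{i<j}(z_i-z_j)},
\end{equation}
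with limits taken when eigenvalues coincide (Appendix \ref{app:matrix}). The same expression gives $\psi(x)$ if ${}_0F_2$ is replaced by ${}_0F_1(d-j+1;z_i)$ and the $z_i$ by the eigenvalues of $\eta x^T$. The mean photon number is $\expect{\hat n}=\frac12\sum_iz_i\partial_{z_i}\ln Z$. The steady state of $pq$ interacting modes thus reduces to a $p\times p$ determinant of single-mode functions.

\subsection{Mean-field states}
We now take $p=q$ and drive the diagonal modes equally. We use the standard weak-nonlinearity limit \cite{Casteels}, in which $u=u_0/L$, the drive is $\sqrt L\,\epsilon_0$ times the unit matrix, and $L\to\infty$. Then $d=L\delta$ and $z_i=L^3\xi$, where $\delta=\kappa/iu_0$ and $\xi=2|\epsilon_0/u_0|^2$.

The classical amplitudes form a matrix obeying $\dot\alpha=\epsilon-\kappa\alpha-2iu\alpha\alpha^\dag\alpha$. Its fixed points correspond to Hermitian matrices $\alpha^\dag\alpha$ whose eigenvalues $Lt/2$ all satisfy
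\begin{equation}
\label{eq:cubic}
t|\delta+t|^2=\xi.
\end{equation}
If $\operatorname{Re}\delta<-\sqrt3\,|\operatorname{Im}\delta|$, there is a range of $\xi$ with three positive roots, and we call the outer two $t_-<t_+$. Throughout this range there are fixed points with $k$ bright and $p-k$ dim eigenvalues, for every $k=0,\dots,p$. Their photon number is $Ln_k$, where
\begin{equation}
n_k=\tfrac12\left[kt_++(p-k)t_-\right].
\end{equation}
The mean-field equation does not tell us which of them is occupied.

\subsection{Splitting of the quantum transition}
A single Duffing oscillator switches at the drive $\xi_c$ for which the function
\begin{equation}
\label{eq:Phi}
\Phi(t)=\int_0^t\ln\frac{\xi}{t'|\delta+t'|^2}\,\mathrm{d}t'
\end{equation}
has equal maxima at $t_-$ and $t_+$. This drive is unique, because $\Phi(t_+)-\Phi(t_-)$ increases with $\xi$ and changes sign within the bistable range. We evaluate $t_\pm$ and $n_k$ at $\xi_c$, and resolve the transition by setting
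\begin{equation}
\xi=\xi_c\exp\left[\frac{s\ln L}{L(t_+-t_-)}\right].
\end{equation}

\emph{Result 5.} Fix $p$ and $s$, and let $L\to\infty$. If $2k-1-p<s<2k+1-p$, then $\hat n/L$ converges to $n_k$, both in mean and in probability. The lower bound on $s$ is absent for $k=0$, and the upper bound for $k=p$.

The photon number therefore rises in $p$ equal steps, at $s=1-p,3-p,\dots,p-1$, whereas $p$ uncoupled oscillators would all switch at $s=0$. The reason, derived in Appendix \ref{app:matrix}, is that the rows of $\lambda$ repel one another like the eigenvalues of a random matrix. This gives the phase with $k$ bright eigenvalues an extra weight $L^{k(p-k)}$. A related counting governs the transfer of eigenvalues between wells in matrix models \cite{Eynard}.

\section{Parametric driving}
We now add $i(M_{jk}a_j^\dag a_k^\dag-\mathrm{h.c.})$ to the Hamiltonian of a block, with $M$ symmetric. For two families of drives there is again an exact steady state. It has the form of Eq.~(\ref{eq:W}), with a new function $\psi$ and with $Z$ fixed by normalisation (Appendix \ref{app:param}).

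In the first family we take any block, any vector $v\in V$ and any complex number $c$, and set $M=iuC(v\otimes v)$ and $\epsilon=iucv$. Then
\begin{equation}
\label{eq:par1}
\psi=e^{v\cdot x}\sum_\lambda(-2)^{|\lambda|}\frac{\big((d-c)/2\big)_\lambda}{(d)_\lambda}\,k_\lambda(x,v).
\end{equation}
For one mode this is the coherently and parametrically driven Duffing oscillator of Refs.~\cite{Bartolo,EG}.

In the second family we take the $p\times q$ block with $\epsilon=0$ and $M=iuM_1\otimes M_2$. The matrices $M_1$ and $M_2$ are arbitrary complex symmetric matrices acting on the row and column indices. Let $g_\lambda$ be the component of $\exp[\frac12\Tr(x^TM_1xM_2)]$ in $\mathcal{P}_{2\lambda}$. Then
\begin{equation}
\label{eq:par2}
\psi=\sum_\lambda\frac{g_\lambda(x)}{\prod_{i=1}^p\prod_{j=1}^{\lambda_i}(d+2j-i)}.
\end{equation}
The case $p=1$ is the solution of Roberts and Clerk \cite{RC23}. In a rank-one block, uniform two-photon loss can be included in all of our formulas by giving $u$ a negative imaginary part.

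\section{Conclusions}
We have found every Kerr network with linear loss that satisfies the potential conditions for arbitrary coherent drives, and have given its steady state exactly. The Duffing and global Kerr models are the rank-one members of a much larger class. The higher-rank members have equally explicit solutions and show new behaviour, such as a transition that splits into several steps.

The analysis has three limits. The cavity-transmon system itself remains without a closed-form solution, and we have shown that setting the current to zero cannot supply one. We have not classified steady states that carry a current or, except for on-site interactions, solutions that exist only at special drives. Finally, Result 1 allows arbitrary two-photon loss, but we have listed the solutions of Eq.~(\ref{eq:criterion}) only in its absence. Within these limits, the new solutions provide exact benchmarks for approximate methods with any number of modes and at any drive power.

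\appendix

\section{States with zero current}
\label{app:current}
We define
\begin{equation}
B_j=\kappa_{jk}a_k+K_{jk,lm}a_k^\dag a_la_m,\qquad G_0=a_j^\dag B_j.
\end{equation}
The operator $G_0$ conserves photon number, and its Hermitian part is at least $\gamma_0\hat n/2$.

We first show that a zero-current state has rapidly decaying tails. Let $E_n$ project onto $n$ photons, and let $p_n=\Tr E_n\rho$. The identity $\Tr(E_na_j^\dag J_j)=0$ reads
\begin{multline}
\Tr(E_n\,\epsilon\cdot a^\dag\rho)=\Tr(E_nG_0\rho)\\
+\Tr(E_{n+1}K_{jk,lm}a_j^\dag a_k^\dag a_la_m\rho).
\end{multline}
The real part of the right side is at least $\gamma_0np_n/2$. By the Cauchy-Schwarz inequality, the left side has modulus at most $|\epsilon|\sqrt{np_np_{n-1}}$. Hence $p_n\leq(2|\epsilon|/\gamma_0)^{2n}/n!$.

Next we use the map
\begin{equation}
\mathcal{E}(X)=\sum_{n\geq0}\frac1{n!}a_{j_1}\cdots a_{j_n}Xa_{j_n}^\dag\cdots a_{j_1}^\dag,
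\end{equation}
which is the beam-splitter construction of Refs.~\cite{Stannigel,RC20} in unnormalised form. It acts on the operators for which $e^{\theta\hat n}Xe^{\theta\hat n}$ is trace class for all $\theta$. On this class it is invertible, the inverse having an extra factor $(-1)^n$. The commutation relations give $\mathcal{E}(a_jX)=a_j\mathcal{E}(X)$ and $\mathcal{E}(a_k^\dag X)=\{a_k^\dag,\mathcal{E}(X)\}$, so
\begin{equation}
\label{eq:intertwine}
J_j(\mathcal{E}(X))=\mathcal{E}\big((\epsilon_j-B_j)X\big).
\end{equation}
If $\rho$ has zero current, any non-zero column of $\mathcal{E}^{-1}(\rho)$ therefore solves
\begin{equation}
\label{eq:eigen}
B_j\ket\psi=\epsilon_j\ket\psi\quad\text{for all }j.
\end{equation}
Conversely, the $n$-photon components of a solution obey $G_0\psi_n=\epsilon\cdot a^\dag\psi_{n-1}$. This gives $\|\psi_n\|\leq2|\epsilon|\,\|\psi_{n-1}\|/(\gamma_0\sqrt n)$. Hence
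\begin{equation}
\label{eq:rho}
\rho=\mathcal{E}(\ket\psi\bra\psi)/Z,\qquad Z=\bra\psi2^{\hat n}\ket\psi
\end{equation}
is a density operator with zero current. The potential conditions thus hold exactly when Eq.~(\ref{eq:eigen}) has a non-zero solution, and we may normalise it so that $\psi_0=\ket0$.

To decide when this happens, we map each $n$-photon state $f$ to the tensor
\begin{equation}
(\mathcal{G}_nf)_{j_1\dots j_n}=\bra0B_{j_1}\cdots B_{j_n}\ket f.
\end{equation}
If $n\geq1$ and $B_jf=0$ for all $j$, then $G_0f=0$, so $f=0$. By induction $\mathcal{G}_n$ is injective. A solution of Eq.~(\ref{eq:eigen}) has $\mathcal{G}_n\psi_n=\epsilon^{\otimes n}$.

Suppose that solutions exist for an open set of drives. The tensors $\epsilon^{\otimes n}$ then span $\Sym^nV$, which has the same dimension as the $n$-photon space. The vectors $\psi_n$ therefore span that space. Each is annihilated by $[B_j,B_k]$, so the $B_j$ commute.

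Conversely, suppose that the $B_j$ commute. Then $\mathcal{G}_n$ maps into $\Sym^nV$ and is a bijection, so we can define $\psi_n=\mathcal{G}_n^{-1}\epsilon^{\otimes n}$. The vectors $B_j\psi_n$ and $\epsilon_j\psi_{n-1}$ have the same image under $\mathcal{G}_{n-1}$. They are therefore equal, and Eq.~(\ref{eq:eigen}) holds.

Finally, a direct calculation gives
\begin{multline}
[B_j,B_k]=\kappa_{jq}K_{qk,lm}a_la_m\\
+2K_{pj,qn}K_{qk,lm}a_p^\dag a_na_la_m-(j\leftrightarrow k).
\end{multline}
The quadratic and quartic parts vanish precisely under the two conditions of Eq.~(\ref{eq:criterion}).

The usual form of the potential conditions gives the same criterion whenever the diffusion matrix is invertible. With $P=e^{2\alpha\cdot\beta}f$, the equations $\mathcal{J}_j=0$ become $B_jf=\epsilon_jf$, where $a\to\alpha$ and $a^\dag\to-\partial_\alpha$. Commuting $B_j$ make this first-order system integrable. Conversely, $[B_j,B_k]$ is a first-order operator which annihilates every solution. It must vanish, because $\nabla\ln f$ at a given point ranges over an open set as $\epsilon$ does.

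\section{Classification of the interactions}
\label{app:class}
Let $\Pi_{ij}$ exchange two tensor factors, so that $\Pi_{12}U_{12}=U_{12}\Pi_{12}=U_{12}$, and put $T=U_{12}U_{13}S$. We have $\Pi_{12}T=T$ and $\Pi_{23}T=U_{13}U_{12}S$. The condition $[U_{12},U_{13}]S=0$ therefore says that $ST=T$.

This is equivalent to $T=T^\dag$. Indeed $T^\dag=SU_{13}U_{12}$, so $T=T^\dag$ implies $ST=T$. If instead $ST=T$, then $T^\dag=T^\dag S=S\Pi_{23}T=T$.

Using $3U_{13}S=U_{13}(1+\Pi_{12}+\Pi_{23})$, we find
\begin{equation}
3T=U_{12}(U_{13}+U_{23})+\Pi_{23}U_{13}U_{12}.
\end{equation}
The last term is Hermitian, so $3(T-T^\dag)=[U_{12},U_{13}+U_{23}]$. This proves the equivalence with Eq.~(\ref{eq:braid}).

We now define a triple product and the associated operators by
\begin{equation}
\{xyz\}_j=U_{jk,lm}y_k^*x_lz_m,\qquad(x\bx y)z=\{xyz\}.
\end{equation}
Hermiticity of $U$ gives $(x\bx y)^\dag=y\bx x$. Taking matrix elements in the third factor, Eq.~(\ref{eq:braid}) says that $[U,Y_1+Y_2]=0$ for every $Y=x\bx y$. Written out, this is
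\begin{multline}
\{xy\{vwz\}\}=\{\{xyv\}wz\}\\
-\{v\{yxw\}z\}+\{vw\{xyz\}\},
\end{multline}
the identity which defines a Hermitian Jordan triple.

We use two standard facts about such triples \cite{Loos,Roos}. First, if $\{eee\}=e$, so that $e$ is a tripotent, the eigenvalues of $e\bx e$ lie in $\{0,\frac12,1\}$. Second, the simple finite-dimensional triples whose trace form $\Tr(x\bx y)$ is positive definite are exactly the six types in Table~\ref{tab}. The table uses the inner product which is proportional to the trace form and gives minimal tripotents unit length. For the matrix types the product is $(xy^\dag z+zy^\dag x)/2$.

The set of operators $x\bx y$ is closed under adjoints, so $V$ is an orthogonal sum of irreducible invariant subspaces. If $x$ and $z$ lie in different summands, then $\{xyz\}=\{zyx\}$ lies in both and vanishes. Together with the symmetry of $U$, this shows that $U$ is a direct sum over the summands. We collect those on which it vanishes into $V_0$.

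On any other summand, $\Tr(x\bx y)=\langle y,Rx\rangle$, where $R$ is the partial trace of $U$. The partial trace of $[U,Y_1+Y_2]=0$ gives $[R,Y]=0$, so $R$ is a real scalar by Schur's lemma.

To see that $R\neq0$, choose a unit vector $e$ maximising $|\langle e\otimes e,U(e\otimes e)\rangle|$. The maximum is non-zero by polarisation, and stationarity gives $\{eee\}=we$ with $w$ real and non-zero. The eigenvalues of $e\bx e$ then lie in $\{0,w/2,w\}$ and include $w$. Hence $R=\Tr(e\bx e)\neq0$.

Up to a sign, the summand is therefore a simple triple with positive trace form, and the inner product is proportional to that form. So $U=uC$ on it, for an entry of the table. Conversely, every direct sum of such blocks satisfies the Jordan identity. This proves that Eq.~(\ref{eq:braid}) is equivalent to property (i).

On symmetric two-photon states, $C$ has only the non-zero eigenvalues $1$ and $-\sigma$, as Eq.~(\ref{eq:spectrum}) below shows. The range of $U$ is thus spanned by the tensors $v\otimes v$ with $v$ in some $V_i$, $i\geq1$. The condition $(\kappa_1-\kappa_2)U=0$ becomes $\kappa v\otimes v=v\otimes\kappa v$ for all such $v$, which is property (ii).

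\section{Solving for the steady state}
\label{app:solve}
We write $\ket\psi=\psi(a^\dag)\ket0$, so that $a^\dag\to x$ and $a\to\partial$. By property (ii), Eq.~(\ref{eq:eigen}) is solved by $e^{\alpha_0\cdot x_0}$ times a product over blocks, with the shifted drives given in the main text. For one block it reads $b_j(d)\psi=\eta_j\psi$, where
\begin{equation}
b_j(\nu)=\nu\partial_j+C_{jk,lm}x_k\partial_l\partial_m.
\end{equation}
These operators commute for every $\nu$, because $C$ satisfies Eq.~(\ref{eq:braid}).

We identify a homogeneous polynomial of degree $n$ with the symmetric tensor of its $n$th derivatives. Then $b_j(\nu)$ acts as $\nu+X_n$, where $X_n=\sum_{i<n}C_{in}$ and $j$ is the last tensor index. The map $\mathcal{G}_n$ built from the $b_j(\nu)$ is therefore
\begin{equation}
\mathcal{G}_n(\nu)=(\nu+X_1)(\nu+X_2)\cdots(\nu+X_n),
\end{equation}
and it preserves $\Sym^nV$. Equation (\ref{eq:braid}) gives $[C_{ij},X_n]=0$ for $i,j<n$, so the $X_n$ commute with one another.

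We need two properties of the generic norm $\mathcal{N}(x,\eta)$ of the triple. This is a polynomial with $\mathcal{N}(0,\eta)=1$, equal to $\det(1-\eta x^T)$ for the $p\times q$ block. The first property is the quasi-inverse formula \cite{Loos,Roos}, and the second is the expansion of Faraut and Kor\'anyi \cite{FK}:
\begin{align}
\nabla_x\ln\mathcal{N}&=-(1-\eta\bx x^*)^{-1}\eta,\label{eq:quasi}\\
\mathcal{N}^{-\nu}&=\sum_\lambda(\nu)_\lambda k_\lambda(x,\eta).\label{eq:FK}
\end{align}
Here $\bx$ is formed with $C$.

Consider the series $F(x)=\sum_nx^{\otimes n}\cdot\mathcal{G}_n(\nu)\eta^{\otimes n}/n!$. Since the $X_n$ commute,
\begin{equation}
\mathcal{G}_n\eta^{\otimes n}=(\nu+X_n)\left[\mathcal{G}_{n-1}\eta^{\otimes(n-1)}\otimes\eta\right].
\end{equation}
Contracting with $x^{\otimes(n-1)}/(n-1)!$ and summing gives
\begin{equation}
\nabla F=\nu\eta F+(\eta\bx x^*)\nabla F,\qquad F(0)=1.
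\end{equation}
By Eq.~(\ref{eq:quasi}), $F=\mathcal{N}^{-\nu}$. The tensors $\eta^{\otimes n}$ span $\Sym^nV$, so comparison with Eq.~(\ref{eq:FK}) shows that
\begin{equation}
\label{eq:spectrum}
\mathcal{G}_{|\lambda|}(\nu)=(\nu)_\lambda\quad\text{on }\mathcal{P}_\lambda.
\end{equation}
The solution $\psi_n=\mathcal{G}_n(d)^{-1}\eta^{\otimes n}$ is therefore the series in Eq.~(\ref{eq:psi}). The spaces $\mathcal{P}_\lambda$ are orthogonal and $\|k_\lambda(\cdot,\eta)\|^2=k_\lambda(\eta^*,\eta)$, so Eq.~(\ref{eq:rho}) gives the stated $Z$.

For any normally ordered operator, the definition of $\mathcal{E}$ gives
\begin{equation}
\Tr(\rho:\!f\!:)=\bra\psi:\!fe^{a^\dag\cdot a}\!:\ket\psi/Z.
\end{equation}
The Wigner function corresponds to $f=(2/\pi)^Ne^{-2(a^\dag-\alpha^*)\cdot(a-\alpha)}$. Using $:\!e^{-a^\dag\cdot a}\!:\,=\ket0\bra0$, we obtain Eq.~(\ref{eq:W}). The choice $f=e^{(y-1)a^\dag\cdot a}$ gives $\expect{y^{\hat n}}=\bra\psi(1+y)^{\hat n}\ket\psi/Z$, which is the stated rule for the photon statistics.

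Exchanging $x$ and $\eta$ in $k_\lambda$ transposes the projector onto $\mathcal{P}_\lambda$, and so replaces $C$ by $C^*$. As a function of $\eta$, the solution therefore obeys $D_j\psi=x_j\psi$. In the integral $Z=(2/\pi)^N\int|\psi(2\alpha^*)|^2e^{-2|\alpha|^2}\mathrm{d}^{2N}\alpha$, the operator $D_j$ inserts $2\alpha_j^*$ and $D_j^*$ inserts $2\alpha_j$. This proves Eq.~(\ref{eq:moments}).

For a vector block, $b_j(d)=(d+x\cdot\partial)\partial_j-\frac12x_j\,\partial\cdot\partial$. A function of $\tau_1$ and $\tau_2$ solves $b_j(d)\psi=\eta_j\psi$ if
\begin{equation}
\begin{split}
(d+\tau_1\partial_{\tau_1}+2\tau_2\partial_{\tau_2})\partial_{\tau_1}\psi&=\psi,\\
(d-\sigma+\tau_2\partial_{\tau_2})\partial_{\tau_2}\psi&=\partial_{\tau_1}^2\psi.
\end{split}
\end{equation}
Equation (\ref{eq:vector}) satisfies both, term by term.

\section{On-site interactions}
\label{app:onsite}
In this appendix repeated indices are not summed. We have $B_j=(\kappa a)_j+K_ja_j^\dag a_j^2$, and for $j\neq k$,
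\begin{equation}
\begin{split}
[B_j,B_k]&=\kappa_{jk}K_ka_k^2-\kappa_{kj}K_ja_j^2,\\
[[B_j,B_k],B_k]&=2\kappa_{jk}K_k^2a_k^3.
\end{split}
\end{equation}
Both operators annihilate any solution of Eq.~(\ref{eq:eigen}). Hence $a_k^3\ket\psi=0$ for every nonlinear mode $k$.

We can therefore choose a monomial $a^\mu$ in the nonlinear modes, of maximal degree, such that $\ket\phi=a^\mu\ket\psi\neq0$. Then $a_k\ket\phi=0$ for all nonlinear $k$. Applying $a^\mu$ to Eq.~(\ref{eq:eigen}), the interaction contributes $K_j(a_j^\dag a_j^2+\mu_ja_j)\ket\phi=0$. We are left with $a_j\ket\phi=(\kappa^{-1}\epsilon)_j\ket\phi$ for all $j$, so $\kappa^{-1}\epsilon$ vanishes on the nonlinear modes. Conversely, if it does vanish there, the coherent state with this amplitude solves Eq.~(\ref{eq:eigen}).

\section{Matrix oscillator sums}
\label{app:matrix}
For the $p\times q$ block, $k_\lambda(x,\eta)=f^\lambda s_\lambda(\eta x^T)/|\lambda|!$, where $s_\lambda$ is a Schur function and $f^\lambda$ counts standard Young tableaux \cite{Macdonald}. Let $l_i=\lambda_i+p-i$ and $\mathcal{V}(l)=\prod_{i<j}(l_i-l_j)$. Then
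\begin{gather}
\frac{f^\lambda}{|\lambda|!}=\frac{\mathcal{V}(l)}{\prod_il_i!},\qquad s_\lambda(z)=\frac{\det[z_i^{l_j}]}{\mathcal{V}(z)},\\
(d)_\lambda=\prod_{i=1}^p\frac{\Gamma(d-p+1+l_i)}{\Gamma(d-i+1)}.
\end{gather}
We write $\mathcal{V}(l)=\det[l_i(l_i-1)\cdots(l_i-p+j+1)]$ and sum over $l_1>\dots>l_p\geq0$ with the Cauchy-Binet formula. The entries of the resulting determinant are
\begin{equation}
\sum_{n\geq0}\frac{|\Gamma(d-j+1)|^2\,z_i^{n+p-j}}{n!\,|\Gamma(d-j+1+n)|^2},
\end{equation}
which gives Eq.~(\ref{eq:det}). The formula for $\psi$ follows in the same way. This is the standard reduction of hypergeometric functions of a matrix argument \cite{GR}.

When all $z_i$ equal $z$, we have $s_\lambda\propto z^{|\lambda|}\mathcal{V}(l)$. The probability of $\lambda$ is then proportional to
\begin{equation}
\mathcal{V}(l)^2\prod_{i=1}^pw(l_i),\qquad w(l)=\frac{z^l}{l!\,|\Gamma(d-p+1+l)|^2}.
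\end{equation}
Put $t=l/L$, and evaluate $\Phi$ at $\xi_c$. Since $\delta$ is not real, Stirling's formula gives $w(l)=w_L\exp[L\Phi(t)+O((1+t)\ln L)]$ uniformly for $t\geq0$, with $w_L$ independent of $l$. On compact subsets of $t>0$ it gives
\begin{equation}
w(l)=w_L\,\Lambda(t)\,L^{st/(t_+-t_-)}e^{L\Phi(t)}\left[1+O(L^{-1})\right],
\end{equation}
where $\Lambda$ is continuous, positive and independent of $L$.

The function $\Phi$ has two non-degenerate global maxima at $t_\pm$, and it tends to $-\infty$ faster than linearly. Configurations in which some $l_i/L$ lies outside fixed small neighbourhoods of $t_\pm$ therefore have exponentially small probability. This remains true when they are weighted by $|\lambda|$.

Among the remaining configurations, consider those with $k$ of the $l_i$ near $Lt_+$, and write $l_i=Lt_\pm+\sqrt L\,y_i$. Their total weight is a Riemann sum for a Gaussian integral, multiplied by the squared Vandermonde factors within the two groups. The $y$ dependence of $L^{st/(t_+-t_-)}$ is $\exp[O(|y|\ln L/\sqrt L)]$, so the sum converges by dominated convergence to a positive constant, once the following powers of $L$ are removed:
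\begin{itemize}
\item Pairs in different groups contribute $L^{2k(p-k)}$.
\item Pairs in the same group, together with the $p$ summations, contribute $L^{[k^2+(p-k)^2]/2}$.
\item The shift of the drive contributes $L^{ks}$, apart from a factor independent of $k$.
\end{itemize}
The relative weight of this sector is thus $c_kL^{ks+k(p-k)}[1+o(1)]$, with $c_k>0$. The exponent increases from $k-1$ to $k$ exactly when $s>2k-1-p$. In the stated range of $s$ a single sector therefore dominates, and $|\lambda|/L\to2n_k$. Keeping each photon with probability $1/2$ gives Result 5.

\section{Parametric solutions}
\label{app:param}
The pair drive adds $M_{jk}\{a_k^\dag,\rho\}$ to $J_j$. By the argument leading to Eq.~(\ref{eq:intertwine}), Eq.~(\ref{eq:rho}) is a steady state provided that
\begin{equation}
B_j\ket\psi=(\epsilon_j+M_{jk}a_k^\dag)\ket\psi
\end{equation}
and $\|\psi_n\|$ decays faster than any exponential.

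For the first family we substitute $\psi=e^{v\cdot x}F$ and put $\nu=(d-c)/2$. The equation becomes
\begin{equation}
b_j(d)F=-2\left(\nu v_j+C_{jk,lm}x_kv_l\partial_m\right)F,
\end{equation}
or, in tensor form, $(d+X_n)F_n=-2(\nu+X_n)(F_{n-1}\otimes v)$. The $X_n$ commute, so this is solved by the symmetric tensors $F_n=(-2)^n\mathcal{G}_n(d)^{-1}\mathcal{G}_n(\nu)v^{\otimes n}$. Equation (\ref{eq:spectrum}) then gives Eq.~(\ref{eq:par1}). The ratio $|(\nu)_\lambda/(d)_\lambda|$ grows at most exponentially in $|\lambda|$, so $\|\psi_n\|$ is bounded by an exponential divided by $\sqrt{n!}$.

For the second family we use $b_j(d)=d\,\partial_j+\frac12[\partial_j,H_C]$. On $n$ photons $H_C=2\sum_{k\leq n}X_k$. The coefficient of $\nu^{n-1}$ in Eq.~(\ref{eq:spectrum}) shows that $H_C$ acts on $\mathcal{P}_\lambda$ as twice the sum of $j-i$ over the boxes $(i,j)$ of $\lambda$. By Pieri's rule, multiplication by a coordinate adds one box and differentiation removes one \cite{Macdonald}. On the component that removes the box $(i,j)$, the operator $b(d)$ therefore acts as $(d+j-i)\partial$.

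The Gaussian $g=\exp[\frac12\Tr(x^TM_1xM_2)]$ satisfies $\partial g=(M_1xM_2)g$. It is a function of the symmetric matrix $x^TM_1x$, and polynomials in a symmetric matrix contain only partitions with even rows \cite{Macdonald}. Hence $g=\sum_\lambda g_\lambda$.

Each component of the equation for $g$ lies in a partition with exactly one odd row, say row $i$ of length $2\lambda_i-1$. Its left side comes only from $g_\lambda$. Its right side comes only from $g_{\lambda'}$, where $\lambda'$ is $\lambda$ with one box removed from row $i$. Replacing $\partial$ by $b(d)$ multiplies this component by $d+2\lambda_i-i$, which is the ratio of the two denominators in Eq.~(\ref{eq:par2}). Thus $b(d)\psi=(M_1xM_2)\psi$, as required.

Finally, $\sum_{|\lambda|=n}\|g_\lambda\|^2$ grows at most exponentially in $n$. The denominators are bounded below by an exponential times $\prod_i\lambda_i!\geq n!/p^n$, which gives the required decay.

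\section{Uniqueness}
\label{app:unique}
With coherent driving, the evolution between quantum jumps is $e^{-tG}$, where $G=G_0-\epsilon\cdot a^\dag+\epsilon^*\cdot a$. The lower bound on the Hermitian part of $G_0$ shows that $G_0$ has compact resolvent and that $\|a_j(z+G_0)^{-1}\|\to0$ as $z\to+\infty$. Linear terms are therefore small relative perturbations.

The support $\mathcal{S}$ of a steady state is invariant under $e^{-tG}$, and the jump operators map the vectors of $\mathcal{S}$ in the domain of $G$ into $\mathcal{S}$ \cite{FR}. Since $\gamma>0$, the same is true of each $a_j$. Let $G'=G-\epsilon^*\cdot a$. The Neumann series shows that $(z+G')^{-1}$ preserves $\mathcal{S}$ for large $z$, and by analytic continuation it does so on the whole resolvent set.

The operator $G'=G_0-\epsilon\cdot a^\dag$ never lowers the photon number, and its diagonal blocks are invertible except on the vacuum. Zero is thus a simple eigenvalue. Its spectral projector is $\ket\Omega\bra0$ for a fixed non-zero vector $\ket\Omega$, and this projector preserves $\mathcal{S}$.

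Now take any non-zero vector in $\mathcal{S}$. If its lowest occupied photon number is positive, some $a_j(z+G')^{-1}$ reduces that number by one. Repeating this gives a vector in $\mathcal{S}$ with a vacuum component, so $\ket\Omega\in\mathcal{S}$. If there were two different steady states, the positive and negative parts of their difference would be stationary and would have orthogonal supports. Both supports would contain $\ket\Omega$, which is impossible.

\end{document}
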